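\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Validity and breakdown of the real-space winding number in non-Hermitian extended Su-Schrieffer-Heeger models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Non-Hermitian chiral chains are characterized either by a non-Bloch winding number or by a real-space winding number built from the open-boundary eigenstates. The equality of the two has rested on numerical evidence and a heuristic argument. We prove it, with an error exponentially small in the boundary cutoff, under an explicit criterion on the bulk. The criterion covers line-gapped nearest-neighbor Su-Schrieffer-Heeger chains of every even period and all gapped two-band chiral chains with hopping between adjacent cells. In general, however, the equality is false. We solve a four-band chain with a real, gapped spectrum and no edge states, whose real-space winding number diverges exponentially with the length. The divergence sets in exactly where the criterion fails, without a gap closing, and it persists on an open set of Hamiltonians. A local marker built from the reduced inverse of the Hamiltonian restores the correspondence for any number of bands and any finite hopping range.
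\end{abstract}

\maketitle

\section{Introduction}
The Su-Schrieffer-Heeger (SSH) chain~\cite{SSH} is the simplest system in which a bulk winding number counts boundary states. With nonreciprocal hopping, the skin effect spoils the prediction of the Bloch winding number. One remedy is to compute the winding at complex momenta, on the generalized Brillouin zone (GBZ)~\cite{YW,YM}. Another, due to Song, Yao, and Wang~\cite{SYW}, is to insert the biorthogonal eigenstates of the open chain into the real-space formula for Hermitian systems~\cite{Kitaev,MS}.

He and Chien~\cite{HC} studied non-Hermitian chains of period three and four, the SSH3 and SSH4 models. For the SSH4 model with one nonreciprocal bond per cell, they evaluated the non-Bloch winding number analytically and the real-space one numerically. Both located the appearance of the zero modes.

The non-Bloch side of this correspondence has since been developed much further. Liu, Li, and An~\cite{LLA} formulated the invariant for any number of bands. Koekenbier and Schulz-Baldes~\cite{KS} proved, under nondegeneracy hypotheses, that a nonzero value forces eigenvalues near zero. Edge states of two-band chains without symmetry have also been counted~\cite{Zhong}. The real-space side is less secure. The authors of Ref.~\cite{SYW} state that they have no strict proof of the general equality of the two winding numbers. They observed that the flattened Hamiltonian can grow exponentially away from its diagonal, and that in their examples the decay of the transposed elements compensates for the growth. The formula remains in use~\cite{JiYang,Sousa}, and an analogous equivalence has been put forward for the quantum metric~\cite{Sun}. We know of no earlier general proof or counterexample.

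Here we decide the question. First, we prove the equality under a criterion on the bulk, Eq.~\eqref{lambda}. This turns the numerical SSH4 result of Ref.~\cite{HC} into a theorem for all even periods and complex hoppings. It also proves the conjectured equality for the whole two-band family containing the models of Refs.~\cite{YW,SYW}. Second, we show that the equality fails for an open set of four-band chains. For hopping between adjacent cells, four is therefore the smallest number of bands at which it can fail. Third, we prove that a modified real-space marker needs no such criterion.

Section~\ref{sec:gen} defines the two winding numbers and derives the criterion, which Sec.~\ref{sec:pos} applies to two families of models. Section~\ref{sec:four} contains the counterexample and Sec.~\ref{sec:fix} the modified marker. Section~\ref{sec:exp} comments on measurements, and Sec.~\ref{sec:con} summarizes.

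\section{General chiral chain}\label{sec:gen}
\subsection{Model and winding numbers}
Each cell $x$ has $2n$ sites. The Hamiltonian has blocks $H_{xy}=h_{y-x}$, which vanish for $|x-y|>R$, and
\begin{equation}
H(\beta)=\sum_jh_j\beta^j=\begin{pmatrix}0&a(\beta)\\ b(\beta)&0\end{pmatrix}.
\end{equation}
It anticommutes with $\Gamma=\mathrm{diag}(1_n,-1_n)$. We write $H_\infty$, $H_\cL$, $H_\cR$, and $H_N$ for the chains on $\mathbb Z$, $x\ge1$, $x\le N$, and $1\le x\le N$. The cell position operator is $X$, and $\tr$ is the trace within one cell. The imaginary gauge transformation $O^{(r)}=r^{-X}Or^X$ turns $H(\beta)$ into $H(r\beta)$.

We call a radius $r$ \emph{admissible} at the energy $z$ if $\det[z-H(\beta)]$ has no zero and no net winding on $|\beta|=r$. Put $p=2nR$ and order the $2p$ roots of $\beta^p\det[z-H(\beta)]$ by modulus, including those at $0$ and $\infty$. The admissible radii are
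\begin{equation}
r_-(z)\equiv|\beta_p(z)|<r<|\beta_{p+1}(z)|\equiv r_+(z).
\end{equation}
The energies with no admissible radius form the non-Bloch continuum $\Lambda$~\cite{YM}. If $0\notin\Lambda$, the non-Bloch winding number is
\begin{equation}
W=\oint_{|\beta|=r}\frac{d\ln\det b}{2\pi i}=-\oint_{|\beta|=r}\frac{d\ln\det a}{2\pi i},\label{W}
\end{equation}
with $r$ admissible at $z=0$. Up to a sign convention, this is the invariant of Refs.~\cite{LLA,KS}. It reduces to the GBZ integral for two bands~\cite{LLA} and for the SSH4 model.

For admissible $r$, the Toeplitz index theorem~\cite{BS} shows that $z-H^{(r)}_\cL$ and $z-H^{(r)}_\cR$ are Fredholm operators of index zero on $\ell^2$. We call $z$ \emph{regular} if both are invertible, and an \emph{edge energy} otherwise. This does not depend on the admissible $r$. Indeed, the weighted spaces on a half-line are nested, and in the larger space the kernel can only grow and the cokernel can only shrink. Since the index stays zero, neither changes. The nesting also shows that the matrix elements of $G(z)=(z-H)^{-1}$, obtained by undoing the gauge transformation, are independent of $r$.

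Our line-gap condition for the open chain is
\begin{equation}
0\notin\Lambda,\quad\text{and all } z\in i\mathbb R\setminus\{0\}\text{ are regular.}\label{gap}
\end{equation}
By the analytic Fredholm theorem, a punctured disk $0<|z|\le\eta$ is then regular as well. Let $P_0$ be the spectral projector of $H_N$ for $|E|<\eta$, which collects the zero modes. Let $P_\pm$ project on the other states with $\pm\mathrm{Re}\,E>0$, and put $Q=P_+-P_-$. With a cutoff $l$ and $L=N-2l$, the real-space winding number~\cite{SYW} is
\begin{align}
W_N(l)&=\frac1L\sum_{x=l+1}^{N-l}w(x),\label{WN}\\
w(x)&=\tfrac12\tr(\Gamma Q[Q,X])_{xx}=\tfrac12\sum_y(x-y)T(x,y),\nonumber
\end{align}
where
\begin{equation}
T(x,y)=\tr(\Gamma Q_{xy}Q_{yx})=-T(y,x).
\end{equation}
Reference~\cite{SYW} also removes the edge states of nonzero energy from $Q$, while Ref.~\cite{HC} keeps even the zero modes. We comment on these variants where they matter. Throughout, $N$ is sufficiently large, and the constants $C,\kappa>0$ do not depend on $N$, $l$, $x$, or $y$.

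\subsection{Green's function estimates}
Let $Z$ be a compact set of regular energies with a common admissible radius $r$. Then, for $z\in Z$,
\begin{align}
|G^{(r)}_{xy}|&\le Ce^{-\kappa|x-y|},\label{G1}\\
|(G_N-G_\infty)^{(r)}_{xy}|&\le Ce^{-\kappa(x+y)}+Ce^{-\kappa(2N-x-y)}.\label{G2}
\end{align}
Equation~\eqref{G1} holds for all four geometries. Equation~\eqref{G2} also holds for $G_\cL-G_\infty$ with only the first term, and for $G_N-G_\cL$ with only the second.

The proof is the standard finite-section argument~\cite{BS}. For small $\kappa$, the radii $re^{\pm\kappa}$ are admissible on $Z$. Boundedness of $G_\infty$, $G_\cL$, and $G_\cR$ in these two gauges gives Eq.~\eqref{G1} for them. Now let $\tilde G$ consist of the columns $y\le N/2$ of $G_\cL$ and the columns $y>N/2$ of $G_\cR$, truncated to the finite chain. In the gauge $r$, we have $(z-H_N)\tilde G=1+O(e^{-\kappa N/2})$ in norm. Thus $G_N^{(r)}$ exists and is bounded uniformly in $N$. The same argument applies at the radii $re^{\pm\kappa}$, which gives Eq.~\eqref{G1} for $G_N$.

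Finally, if $G'$ belongs to a subchain of the chain described by $G$, then on the subchain
\begin{equation}
G-G'=G'VG=GV'G'.\label{res}
\end{equation}
Here $V$ and $V'$ contain the finitely many hoppings into and out of the subchain. Inserting Eq.~\eqref{G1} gives Eq.~\eqref{G2} and its variants. Invertibility is an open condition, so all constants can be kept fixed under small changes of the $h_j$.

\subsection{Criterion for equality}\label{sec:crit}
The functions $r_\pm$ are continuous, with $r_-\to0$ and $r_+\to\infty$ as $|z|\to\infty$. Define
\begin{equation}
\lambda=\frac{\max_{z\in i\mathbb R}r_-(z)}{\min_{z\in i\mathbb R}r_+(z)}.\label{lambda}
\end{equation}
The gap condition requires only $r_-(z)<r_+(z)$ at each $z$. The inequality $\lambda<1$ says that a single radius is admissible along the whole axis.

\emph{If Eq.~\eqref{gap} holds and $\lambda<1$, then for all $0\le l<N/2$,}
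\begin{equation}
|W_N(l)-W|\le Ce^{-\kappa l}/L.\label{main1}
\end{equation}

To prove this, fix such a radius $r$, and shrink $\eta$ so that $r$ is admissible for $|z|\le\eta$. Take $\Omega>\|H_\infty^{(r)}\|$. Then $P_\pm$ is the integral of $G_N/2\pi i$ around the half-annulus $\eta<|z|<\Omega$, $\pm\mathrm{Re}\,z>0$. Define $Q_\infty$ by the same integrals of $G_\infty$. The bounds \eqref{G1} and \eqref{G2} hold on the contours, so they pass to $Q$ and $Q_\infty$.

The quantity $T(x,y)$ is gauge invariant. Replacing $Q$ by $Q_\infty$ and extending the sum to all $y\in\mathbb Z$ therefore changes $w(x)$ by $O(e^{-\kappa d_x})$, where
\begin{equation}
d_x=\min(x,N+1-x).
\end{equation}
On $|\beta|=r$, the symbol of $Q_\infty$ is
\begin{equation}
Q(\beta)=\mathrm{sgn}\,H(\beta)=\begin{pmatrix}0&q\\ q^{-1}&0\end{pmatrix},
\end{equation}
and that of $[Q_\infty,X]$ is $\beta\,\partial_\beta Q$. The bulk value of $w$ is thus
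\begin{equation}
\frac1{4\pi i}\oint\tr(\Gamma Q\,dQ)=-\oint\frac{d\ln\det q}{2\pi i}.
\end{equation}
Since $Q(\beta)$ commutes with $H(\beta)$, we have $qbq=a$. By Eq.~\eqref{W}, $\det q$ winds $-W$ times. Hence $w(x)=W+O(e^{-\kappa d_x})$, and summing over $x$ gives Eq.~\eqref{main1}.

The same proof allows us to remove from $Q$ finitely many isolated edge energies at which $r$ is admissible. Each removal adds a small circular contour, to which $G_\infty$ contributes nothing.

\section{SSH$m$ and two-band models}\label{sec:pos}
\subsection{SSH$m$ model}
Consider a nearest-neighbor chain of even period $m$. The matrix elements between sites $(j,j+1)$ and $(j+1,j)$ are arbitrary nonzero complex numbers $t_j^+$ and $t_j^-$. With $c_\pm=\prod_{j=1}^mt_j^\pm$,
\begin{equation}
\det[z-H(\beta)]=D(z)-c_+\beta-c_-\beta^{-1}
\end{equation}
for a polynomial $D$. The product of the two roots is independent of $z$, so $r=|c_-/c_+|^{1/2}$ is admissible at every $z\notin\Lambda$. \emph{Equation~\eqref{main1} therefore holds for every SSH$m$ chain obeying Eq.~\eqref{gap}.}

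Here $\det b=\prod_{j\,\rm odd}t_j^-\pm\beta\prod_{j\,\rm even}t_j^+$, which gives
\begin{equation}
W=\begin{cases}1,&\prod_{j\,\rm odd}|t_j^+t_j^-|<\prod_{j\,\rm even}|t_j^+t_j^-|,\\[2pt]
0,&\prod_{j\,\rm odd}|t_j^+t_j^-|>\prod_{j\,\rm even}|t_j^+t_j^-|.\end{cases}
\end{equation}
The SSH4 model of Ref.~\cite{HC} has $t_1^\pm=t_1\pm\gamma$ and three reciprocal bonds, so $W=1$ for $|t_1^2-\gamma^2|t_3^2<t_2^2t_4^2$.

The treatment of the edge states does not affect the conclusion. An edge state is a single non-Bloch wave that vanishes on every $m$th site, so its energy is an eigenvalue of an $(m-1)$-site segment. There are finitely many such energies, and they may be removed as in Sec.~\ref{sec:crit}.

Suppose instead that $P_0$ has rank two and that both zero modes are kept, as in Ref.~\cite{HC}. A diagonal similarity, differing from $r^X$ by factors bounded above and below, makes $H_N$ complex symmetric. Then $P_0=\phi\phi^T+\chi\chi^T$ with one vector on each sublattice, and the addition to $Q$ is $0$ or $\pm(\phi\chi^T+\chi\phi^T)$. Integrating Eq.~\eqref{G2} over $|z|=\eta$ bounds the diagonal of $P_0$ and gives $|\phi_x|,|\chi_x|\le Ce^{-\kappa d_x}$. Hence $w(x)$ changes by $O(Ne^{-\kappa d_x})$, and $W_N(l)=W+O(Ne^{-\kappa l}/L)$.

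\subsection{Two-band model}
Now let $n=R=1$, so that $a$ and $b$ are arbitrary complex combinations of $\beta^{-1}$, $1$, and $\beta$. The GBZ is in general not a circle.

\emph{If $0\notin\Lambda$, there is no nonzero edge energy, and $\Lambda$ has two connected components $\pm\Lambda_+$. If $Q$ assigns $\pm1$ to the states near $\pm\Lambda_+$, then Eq.~\eqref{main1} holds.} No further gap assumption is needed.

We first find a line of energies with a common admissible radius. Fix $r$ admissible at $z=0$. The function $g(k)=a(re^{ik})b(re^{ik})$ has no zero and no winding, so its phase $\theta(k)$ is smooth and periodic. Let $\theta_0$ be the minimum of $\theta$, and suppose that $\theta$ reaches $\theta_0+2\pi$. Then $\mathrm{Im}(e^{-i\theta_0}g)$ has at least two zeros, counted with multiplicity, at each of the levels $\theta_0$, $\theta_0+\pi$, and $\theta_0+2\pi$. This is impossible, because a nonzero trigonometric polynomial of degree at most two has at most four zeros per period.

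The curve $g$ therefore misses a ray from the origin, and it has zero winding about every point of that ray. Since $\det[z-H(\beta)]=z^2-ab$, the radius $r$ is admissible on a full line through $z=0$.

Next we exclude edge energies $z\ne0$. Choose the gauge so that the unit circle is admissible at $z$. Let $(u_x,v_x)$ be an $\ell^2$ eigenvector of $H_\cL$, and put $\hat u=\sum_{x\ge1}u_x\beta^{-x}$, and likewise $\hat v$. Neither function vanishes identically, since $z\neq0$. The eigenvalue equation reads $a\hat v=z\hat u+c$ and $b\hat u=z\hat v+c'$, with constants $c$ and $c'$. Hence
\begin{align}
(ab-z^2)\hat u&=zc+c'a\equiv f_1,\nonumber\\
(ab-z^2)\hat v&=zc'+cb\equiv f_2.
\end{align}
Enlarge the circle slightly if it meets a zero of $\hat u\hat v$. Both functions are analytic outside it and vanish at infinity, so their winding numbers are at most $-1$. The same holds for $f_1$ and $f_2$, whose only singularity inside is at most a simple pole at $\beta=0$. All four winding numbers therefore equal $-1$, and $cc'\ne0$.

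It follows that $f_1$ and $f_2$ have no zeros inside, and that $\hat u$ and $\hat v$ have only a simple zero at infinity outside. The ratio $f_1/f_2=\hat u/\hat v$ is then analytic on the whole sphere, so it is a constant $\sigma$. Consequently
\begin{equation}
cc'(ab-z^2)=f_2\,(f_1-zc-\sigma zc').
\end{equation}
The last factor must have winding number $+1$. But $f_1$ traces an ellipse, which cannot wind positively about one point and negatively about another. The right end is excluded in the same way after $\beta\to1/\beta$.

Multiplying $H$ by a phase rotates the line found above onto the imaginary axis and leaves $W$ unchanged. The rotated chain obeys Eq.~\eqref{gap} with $\lambda<1$.

It remains to identify $Q$. The set $\{z^2:z\in\Lambda\}$ is the Schmidt-Spitzer set of the scalar symbol $ab$. It is connected by Ullman's theorem~\cite{Ullman}, or is a single point if $ab$ lacks positive or negative powers. The line thus separates $\Lambda$ into two connected parts. By Eq.~\eqref{G1}, eigenvalues accumulate only on $\Lambda\cup\{0\}$. So $Q$ agrees with that of the rotated chain up to a sign, which drops out of Eq.~\eqref{WN}. This completes the proof.

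\section{Four-band model}\label{sec:four}
\subsection{Energy spectrum and threshold}
For $0<\epsilon<1$, consider
\begin{equation}
a=1_2,\qquad b=K(\beta)=\begin{pmatrix}4+\beta^{-1}&1\\ \beta-\epsilon&0\end{pmatrix}.\label{model}
\end{equation}
Like the SSH4 model, this chain has four sites per cell and one intercell hopping in each direction. Its characteristic function is
\begin{equation}
\det[z-H(\beta)]=z^4-4z^2+\epsilon-\beta-z^2/\beta.\label{char}
\end{equation}
Let $S$ be the shift with $S_{x,x+1}=1$, and define
\begin{equation}
s=-z^2,\quad\Delta=s^2+4s+\epsilon,\quad M=\Delta+sS^T-S.
\end{equation}
In every geometry $H^2=K\oplus K$, and block elimination gives
\begin{equation}
(K+s)^{-1}=\binom{1}{-4-s-S^T}M^{-1}(s,\,-1)+\begin{pmatrix}0&0\\1&0\end{pmatrix}.\label{Kinv}
\end{equation}
A scalar Toeplitz operator of index zero is invertible~\cite{BS}. Applying this to $M$ shows that every $z\notin\Lambda$ is regular. There are no edge states, so all conventions for $Q$ coincide.

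For the finite chain, $\det(z-H_N)=\det M$ is a tridiagonal Toeplitz determinant. The eigenvalues are therefore the solutions of
\begin{equation}
E^4-4E^2+\epsilon-2E\cos k=0,\quad k=\frac{\pi j}{N+1},\label{spec}
\end{equation}
with $j=1,\dots,N$. The left side is positive at $E=0$ and at large $|E|$, and negative at $E=\pm1$. Thus all $4N$ eigenvalues are real and simple. They obey $4E^2+2|E|\ge\epsilon$, so the gap is uniform in $N$.

By Eq.~\eqref{char}, $\Lambda$ is given by Eq.~\eqref{spec} with arbitrary real $k$, and the GBZ is $\beta=Ee^{\pm ik}$. Condition~\eqref{gap} holds. The admissible radii at $z=0$ are $r<\epsilon$, and $\det K=\epsilon-\beta$, so $W=0$ for all $0<\epsilon<1$.

On the imaginary axis $s\ge0$, and the roots $\mu>0\ge\nu$ of Eq.~\eqref{char} satisfy
\begin{equation}
\mu+\nu=\Delta,\qquad\mu\nu=-s.\label{vieta}
\end{equation}
The larger modulus $r_+=\mu=(\Delta+\sqrt{\Delta^2+4s})/2$ has a positive derivative in $s$. Its minimum $\epsilon$ lies at $z=0$ and is nondegenerate in $z$.

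The smaller modulus $r_-=\rho=-\nu$ obeys $\rho^2+\Delta\rho=s$ and vanishes at $s=0$ and $s=\infty$. At a critical point, $(2s+4)\rho=1$ and $(2\rho+\Delta)\rho''=-2\rho<0$. Hence $\rho$ has a unique maximum $s_*$, which is nondegenerate. Combining $\rho=1/(2s_*+4)$ with Eq.~\eqref{vieta} yields
\begin{equation}
\epsilon=s_*^2-\frac1{2s_*+4},\qquad\frac1\lambda=2s_*^3+4s_*^2-1.\label{star}
\end{equation}
Both expressions increase with $s_*$, and $\lambda=1$ at $s_*=(\sqrt5-1)/2$. Therefore
\begin{equation}
\lambda>1\iff\epsilon<\epsilon_c=\frac{3-\sqrt5}{4}.
\end{equation}
For example, $\epsilon=1/20$ gives $s_*=1/2$ and $\lambda=4$. For $\epsilon>\epsilon_c$, Eq.~\eqref{main1} applies.

\subsection{Divergence of the real-space winding number}
Fix $\epsilon<\epsilon_c$, a range $R\ge1$, and $0<\alpha<1/2$.

\emph{Every chiral chain of range $R$ in a sufficiently small complex neighborhood of Eq.~\eqref{model} obeys Eq.~\eqref{gap} and has $W=0$ and $P_0=0$. Nevertheless, uniformly for $1\le l\le\alpha N$,}
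\begin{equation}
W_N(l)=\frac{\xi^{N-l}}{2L(N-l)}\big[C_l+O(1/N)\big],\label{main2}
\end{equation}
\emph{with $|\xi|>1$ and $\inf_{l\ge1}|C_l|>0$. For the model~\eqref{model} itself, $\xi=-\lambda$.}

The first sentence holds because the whole imaginary axis is regular for Eq.~\eqref{model}, a property that survives small perturbations. We derive Eq.~\eqref{main2} in three steps and bound $C_l$ in Sec.~\ref{sec:amp}.

\subsubsection{Green's function at long distance}
Let $z$ be near $\pm i\sqrt{s_*}$, and let $\beta=\beta(z)$ be the continuation of the root $\nu$. This root is simple, and no other root has the same modulus. For $d=x-y\ge0$, shrinking the integration circle past it gives
\begin{align}
(G_\infty)_{xy}&=\oint_{|\beta'|=r}\frac{d\beta'}{2\pi i\beta'}\,\beta'^{\,d}\,[z-H(\beta')]^{-1}\nonumber\\
&=\beta^d[\Pi+O(e^{-\kappa d})],
\end{align}
where the matrix $\Pi$ comes from the residue. Insert this in $G_\cR=G_\infty-G_\cR VG_\infty$, and insert the result in $G_N=G_\cR-G_\cR V'G_N$. Both identities are cases of Eq.~\eqref{res}. We obtain
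\begin{equation}
(G_N)_{xy}=\beta^d\big[\mathcal A_{N-x}\Pi\,\mathcal B_y+O(e^{-\kappa d})\big],\label{far}
\end{equation}
with
\begin{align}
\mathcal A_{N-x}&=1-\sum_{x''\le N<x'}(G_\cR)_{xx''}H_{x''x'}\beta^{x'-x},\nonumber\\
\mathcal B_y&=1-\sum_{y'\le0<y''}\beta^{y-y'}H_{y'y''}(G_\cL)_{y''y}.
\end{align}
In $\mathcal B_y$ we replaced $G_N$ by $G_\cL$, which costs $O(e^{-\kappa N})$ by Eq.~\eqref{G2}.

The matrices $\mathcal A_j$ and $\mathcal B_y$ do not depend on $N$, and they are analytic in $z$ and in the hoppings. Since $|\beta|<r$, Eq.~\eqref{G1} bounds them uniformly in $j$ and $y$, and it controls the error terms in the same way. By reflection, $(G_N)_{yx}$ has the form \eqref{far} near $z=0$, with the factor $\beta^{-d}$ and with $\beta$ the continuation of $\mu$.

\subsubsection{The $Q$ matrix}
Since $Q=2P_+-1$, its blocks with $x\ne y$ are integrals of $G_N/\pi i$ around a large half-disk in $\mathrm{Re}\,z>0$. Take $x>y$. Outside fixed small neighborhoods of $\pm i\sqrt{s_*}$, the contour splits into finitely many pieces, each with an admissible radius $r<\rho(s_*)$. By Eq.~\eqref{G1}, each piece contributes $O(r^d)$, which is exponentially smaller than the saddle contribution below.

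Inside the neighborhoods we use Eq.~\eqref{far}. The nondegenerate critical points of $\beta(z)$ move analytically with the hoppings. We translate a short piece of the axis so that it passes through each displaced point. On this piece $\ln|\beta|$ remains strictly concave, and on the connecting segments it stays below its maximum by a fixed amount. Chiral symmetry gives $\beta(-z)=\beta(z)$, so the two saddles share one value $\beta_-$.

For $Q_{yx}$ the same reasoning gives a single saddle at $z=0$, with value $\beta_+$. The saddle-point expansion yields
\begin{align}
Q_{xy}&=d^{-1/2}\beta_-^{\,d}\,[U(N-x,y)+O(1/d)],\nonumber\\
Q_{yx}&=d^{-1/2}\beta_+^{-d}\,[\tilde U(N-x,y)+O(1/d)].
\end{align}
The errors are uniform because the amplitudes in Eq.~\eqref{far} are analytic and uniformly bounded. With $\xi=\beta_-/\beta_+$,
\begin{equation}
T(x,y)=\frac{\xi^d}{d}\big[\tau(N-x,y)+O(1/d)\big],\quad x>y.\label{T}
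\end{equation}
Here $\tau(j,y)$ is analytic in the hoppings and uniformly bounded. Without perturbation $\xi=\nu(s_*)/\epsilon=-\lambda$, so $|\xi|>1$ nearby. The rates of $Q_{xy}$ and $Q_{yx}$ are set at different energies, and the compensation observed in Ref.~\cite{SYW} does not take place.

\subsubsection{Sum over the window}
Growth of $T$ does not yet imply growth of $W_N$, because $Q^2=1$ enforces the cancellation $\sum_yT(x,y)=\tr\Gamma=0$. We use this identity to replace the weight $x-y$ in Eq.~\eqref{WN} by $N-y$ for $x\le N/2$, and by $1-y$ for $x>N/2$.

The terms with $y\le x\le N/2$ or $y\ge x>N/2$ sum to $O(N^3|\xi|^{N/2})$, which is negligible for $l\le\alpha N$. In the others, write $(x,y)=(l+i,N-j)$ or $(N-l+1-i,j+1)$, with $i\ge1$ and $j\ge0$. In both cases $d=|x-y|=N-l-i-j$, and $1/d\le(1+i+j)/(N-l)$.

The factor $|\xi|^{-i-j}$ then makes the errors in Eq.~\eqref{T} summable, with relative size $O(1/N)$. The same holds for the error made in replacing $1/d$ by $1/(N-l)$. Extending the sums to infinity costs an exponentially small amount. This gives Eq.~\eqref{main2} with
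\begin{multline}
C_l=-\sum_{i\ge1}\sum_{j\ge0}j\,\xi^{-i-j}\big[\tau(j,l+i)\\
+\tau(l+i-1,j+1)\big].\label{Cl}
\end{multline}

\subsection{Amplitude of the divergence}\label{sec:amp}
The $C_l$ are analytic in the hoppings and bounded uniformly in $l$. By Cauchy's estimate, it suffices to prove $\inf_l|C_l|>0$ for the model~\eqref{model}. There the upper and lower blocks of $Q$ are $K^{-1/2}$ and $K^{1/2}$, so
\begin{equation}
T(x,y)=\tr\big[K^{-1/2}_{xy}K^{1/2}_{yx}-K^{1/2}_{xy}K^{-1/2}_{yx}\big].
\end{equation}
The spectrum of $K$ is positive, and for $x\ne y$
\begin{equation}
K^{\mp1/2}_{xy}=\pm\frac1\pi\int_0^\infty s^{\mp1/2}(K+s)^{-1}_{xy}\,ds.
\end{equation}

Fix $j=N-x$ and $y$, and let $N\to\infty$. The $xy$ integrals concentrate at $s_*$ and the $yx$ integrals at $s=0$. Because of the extra factor $s$, $K^{1/2}_{yx}$ is of higher order in $1/d$ than $K^{-1/2}_{yx}$. Up to a positive constant independent of $j$ and $y$, $\tau$ is therefore the limit of
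\begin{equation}
\xi^{-d}\,\tr\big[(K+s_*)^{-1}_{xy}\,K^{-1}_{yx}\big].\label{lim}
\end{equation}

From now on $\mu$ and $\nu$ are evaluated at $s_*$, and $\zeta=\nu/\mu\in(-1,0)$. For $x\ge y$, the inverse of the tridiagonal matrix $M$ has the elements
\begin{equation}
m_{xy}\equiv M(s_*)^{-1}_{xy}=\frac{\nu^d(1-\zeta^y)(1-\zeta^{j+1})}{(\mu-\nu)(1-\zeta^{N+1})}
\end{equation}
and $M(0)^{-1}_{yx}=\epsilon^{-d-1}$. Only $y\ge2$ contributes to Eq.~\eqref{Cl} when $l\ge1$. For such $y$, Eq.~\eqref{Kinv} turns the trace in Eq.~\eqref{lim} into
\begin{equation}
\epsilon^{-d-1}(4+s_*+\epsilon^{-1})\big[(4+s_*)m_{xy}+m_{x-1,y}\big].
\end{equation}
Equation~\eqref{vieta} gives $4+s_*=(\epsilon-\mu-\nu)/\mu\nu$. Setting $A=\mu-\epsilon$ and $B=\nu-\epsilon$, we find
\begin{equation}
\tau(j,y)=c_0\,(A\zeta^{j+1}-B)(1-\zeta^y),\qquad c_0\ne0.
\end{equation}

Since $1/\xi=\epsilon/\nu$ and $\zeta/\xi=\epsilon/\mu$, the four sums in Eq.~\eqref{Cl} are
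\begin{align}
\textstyle\sum_jj\xi^{-j}(A\zeta^{j+1}-B)&=\epsilon\nu\,(A^{-1}-B^{-1}),\nonumber\\
\textstyle\sum_i\xi^{-i}(1-\zeta^{l+i})&=\epsilon\,(B^{-1}-\zeta^lA^{-1}),\nonumber\\
\textstyle\sum_i\xi^{-i}(A\zeta^{l+i}-B)&=\epsilon\,(\zeta^l-1),\nonumber\\
\textstyle\sum_jj\xi^{-j}(1-\zeta^{j+1})&=\epsilon\nu\,(B^{-2}-A^{-2}).
\end{align}
Combining them gives
\begin{equation}
C_l=c_0\,\epsilon^2\nu\,\frac{A-B}{A^2B^2}\big[(2A+B)-\zeta^l(A+2B)\big].
\end{equation}
Now $A-B=\mu-\nu>0$, and $A+B=s_*^2+4s_*-\epsilon>0$ by Eq.~\eqref{star}. These two inequalities imply $2A+B>|A+2B|$. As $|\zeta|<1$, the bracket is bounded below by a positive constant. This completes the proof of Eq.~\eqref{main2}.

\section{Restoration of the correspondence in real space}\label{sec:fix}
The divergence arises because $Q[Q,X]$ multiplies two long-ranged operators. For Hermitian chains the winding number can equally be written with $H^{-1}[H,X]$~\cite{PS}, whose second factor has finite range. We adapt this form to the open non-Hermitian chain.

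Assume only that $0\notin\Lambda$ and that a punctured disk $0<|z|\le\eta$ is regular. No line gap is required. Define the reduced inverse
\begin{equation}
J=-\oint_{|z|=\eta}\frac{dz}{2\pi i\,z}\,G_N(z).\label{J}
\end{equation}
If $H_N$ is diagonalizable, $J$ is the sum of $E^{-1}|u^R\rangle\langle u^L|$ over all eigenstates other than the zero modes.

\emph{For every number of bands and every finite range,}
\begin{align}
\tfrac12\tr(\Gamma J[H_N,X])_{xx}&=W+O(e^{-\kappa d_x}),\label{main3}\\
\textstyle\sum_{x\le N/2}\tr(\Gamma P_0)_{xx}&=W+O(e^{-\kappa N}).\label{bbc}
\end{align}
A single bulk cell thus determines the net chirality of the zero modes at the left end. Equation~\eqref{bbc} is a finite-size form of the non-Bloch correspondence of Refs.~\cite{LLA,KS}.

For the proof, shrink $\eta$ so that one radius is admissible on the whole disk. Then $G_\infty$ is analytic in the disk, and inserting it in Eq.~\eqref{J} gives $H_\infty^{-1}$. By Eq.~\eqref{G2}, the left side of Eq.~\eqref{main3} differs by $O(e^{-\kappa d_x})$ from
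\begin{equation}
\oint\frac{\tr(\Gamma H^{-1}dH)}{4\pi i}=\oint\frac{d\ln\det b-d\ln\det a}{4\pi i}=W.
\end{equation}

Next, $G_\infty$ contributes nothing to the contour integral for $P_0$, so $|(P_0)_{xx}|\le Ce^{-\kappa d_x}$. For $x\le N/2$, these blocks agree up to $O(e^{-\kappa N})$ with those of the corresponding projector $P_0^\cL$ of the half-infinite chain. That projector has finite rank, commutes with $\Gamma$, and has an exponentially decaying diagonal. Since $H_\cL$ is invertible on the complementary subspace, $\Tr(\Gamma P_0^\cL)$ is the index of the lower block of $H_\cL^{(r)}$. By the Toeplitz index theorem this is the winding number $W$ of $\det b$, which proves Eq.~\eqref{bbc}.

There is also a consequence for the original formula. Assume Eq.~\eqref{gap} and take no cutoff. Cyclicity of the trace and $Q^2=1-P_0$ give
\begin{equation}
W_N(0)=\frac1N\Tr(\Gamma Q^2X)=-\frac1N\Tr(\Gamma P_0X),
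\end{equation}
which is a chirality-weighted biorthogonal polarization~\cite{Kunst,Edv}. For the finite chain $\Tr(\Gamma P_0)=0$, because a square matrix has index zero. The right end therefore carries the chirality $-W$, and
\begin{equation}
W_N(0)=W+O(1/N)
\end{equation}
for any value of $\lambda$. In the model of Sec.~\ref{sec:four}, the full trace is correct, while discarding even one cell at each end makes it diverge.

\section{Experimental implications}\label{sec:exp}
Nonreciprocal SSH chains have been built from electric circuits~\cite{Helbig}. There the admittance matrix plays the role of $z-H_N$, and its inverse is obtained by injecting currents and reading voltages. Given the hoppings, Eq.~\eqref{main3} needs only the response between one bulk cell and its neighbors within the range $R$, averaged over a small circle of $z$. No eigenstates have to be reconstructed.

When Eq.~\eqref{WN} is applied to measured or computed eigenstates, $\lambda$ can be checked beforehand from the characteristic polynomial. If $\lambda>1$, a loss of quantization need not indicate noise, rounding errors, or a phase transition, since Eq.~\eqref{main2} holds for the exact eigenstates of a gapped chain.

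\section{Conclusion}\label{sec:con}
The real-space and non-Bloch winding numbers agree exponentially well when $\lambda<1$. This settles the line-gapped SSH$m$ chains of every even period and all gapped two-band chiral chains with adjacent-cell hopping. The general equality fails on an open set of four-band chains, and in the solvable family the failure begins exactly at $\lambda=1$. The marker \eqref{main3} holds regardless of $\lambda$.

We do not claim that $\lambda<1$ is necessary in every model. Two-band chains with longer-range hopping and $\lambda\ge1$ remain open, as do disordered chains.

\end{document}
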